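\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\lin}{{\mathrm{lin}}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Direct spacetime bounds for the radial supercritical NLW]{A direct proof of spacetime bounds for the radial defocusing energy-supercritical wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Killip and Visan proved that a spherically-symmetric solution of $u_{tt}-\Delta u+|u|^pu=0$ obeys global spacetime bounds as long as its critical Sobolev norm stays bounded. Their theorem covers $\frac4{d-2}<p<\frac4{d-3}$ when $3\leq d\leq6$, and part of this range when $d\geq7$. We give a short proof that needs no concentration compactness, stability theory, or fractional chain rule. It covers the whole range in every dimension and yields an explicit bound.
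\end{abstract}

\maketitle

\section{Introduction}

This note concerns real-valued solutions of the defocusing wave equation
\begin{equation}\label{nlw}
u_{tt}-\Delta u+F(u)=0,\qquad F(u)=|u|^pu,
\end{equation}
in $d\geq3$ space dimensions. If $u$ is a solution, then so is $\lambda^{2/p}u(\lambda t,\lambda x)$. This rescaling preserves the norm of $(u,u_t)$ in $\dot H^{s_c}_x\times\dot H^{s_c-1}_x$, where $s_c:=\frac d2-\frac2p$. The equation is called \emph{energy-supercritical} when $s_c>1$.

We work with the same class of solutions as Killip and Visan \cite{KV}. For a time interval $J$, write
$$
\|u\|_{S(J)}:=\|u\|_{L^q_{t,x}(J\times\R^d)},\qquad q:=\tfrac{(d+1)p}2 .
$$

\begin{definition}[Solution]\label{D:solution}
Let $I\ni0$ be an open interval. We call $u:I\times\R^d\to\R$ a \emph{solution} of \eqref{nlw} if $(u,u_t)$ is continuous from $I$ to $\dot H^{s_c}_x\times\dot H^{s_c-1}_x$, if $\|u\|_{S(J)}<\infty$ for every compact $J\subset I$, and if
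\begin{equation}\label{duhamel}
u(t)=u^\lin(t)-\int_0^t\frac{\sin((t-s)|\nabla|)}{|\nabla|}F(u(s))\,ds\qtq{for all}t\in I.
\end{equation}
Here $u^\lin$ is the free wave with the same data as $u$ at time zero.
\end{definition}

We will prove the following.

\begin{theorem}[Spacetime bounds]\label{T:main}
Let $d\geq3$ and $1<s_c<\frac32$; that is, $\frac4{d-2}<p<\frac4{d-3}$, with no upper limit when $d=3$. Let $u:I\times\R^d\to\R$ be a spherically-symmetric solution of \eqref{nlw} with
$$
\sup_{t\in I}\|(u(t),u_t(t))\|_{\dot H^{s_c}_x\times\dot H^{s_c-1}_x}\leq M
$$
for some $M\geq1$. Then
$$
\|u\|_{S(I)}\leq\exp(CM^C),
$$
where $C$ depends only on $d$ and $p$.
\end{theorem}

With an unspecified function of $M$ on the right, this is due to Kenig and Merle \cite{KM} for $d=3$ and to Killip and Visan \cite{KV} for $3\leq d\leq6$. For $d\geq7$, the result of \cite{KV} requires $p$ to lie below the smaller root of the polynomial $(d+1)p^2-d(d-1)p+4(d+1)$. At $p=\frac4{d-3}$ this polynomial equals $4(13+4d-d^2)/(d-3)^2<0$, so Theorem~\ref{T:main} contains the main theorem of \cite{KV} in every dimension. Global existence and scattering follow from such a bound by the local theory, as explained there. We do not develop a local theory for the additional exponents, since the proof does not use one.

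The argument of \cite{KV} extracts a minimal counterexample and shows that it may be taken to have one of three forms, which are then excluded. The exclusion is brief. The extraction, however, relies on a profile decomposition, a decoupling argument, and a stability theorem; the last of these is the source of the restriction for $d\geq7$. Concentration compactness also underlies the subsequent work on non-radial data \cite{Bulut,KV3} and on the focusing equation \cite{DL,DKM,DR}.

The proof below studies the given solution directly. The only results we quote are the inequalities of Hardy and Sobolev, the original estimate of Strichartz, and the Kirchhoff and Poisson formulas.

\subsection{Outline of the proof}

Write $r=|x|$ and introduce the scale-invariant objects
$$
v(t,r):=r^{2/p}u(t,r)\qtq{and}d\nu:=\frac{dr\,dt}{r^2}.
$$
Then $|v|\lesssim M$, and $\|u\|_S^q$ is a constant multiple of $\iint|v|^q\,d\nu$. Fix a small $\delta$ and say that $u$ \emph{concentrates} at $(t,r)$ if $|v(t,r)|\geq3\delta$. By the Strichartz estimate, it suffices to bound the part of this integral that comes from such points. We compare two facts.

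The first is a weighted Morawetz inequality (Lemma~\ref{L:Morawetz}): for each $t_0$,
\begin{equation}\label{Mor}
\iint\frac{r}{r+|t-t_0|}\,|v(t,r)|^{p+2}\,d\nu\lesssim M^{p+2}.
\end{equation}
This already controls $u$ in any region of the form $|t-t_0|\leq\Lambda r$.

The second is that concentration propagates backward in time wherever $u^\lin$ is small. If $u$ concentrates at $(t_0,r_0)$, then it also concentrates near each earlier time $t_1$, at some radius at most $r_0+t_0-t_1$. This comes from a pointwise bound on the Duhamel integral (Lemma~\ref{L:Duhamel}).

The earlier concentration points contribute a multiple of $\int(r_0+t_0-t_1)^{-1}\,dt_1$ to \eqref{Mor}. This integral diverges logarithmically, so $u^\lin$ cannot have been small for much longer than $r_0$. Hence all concentration takes place in a bounded number of regions $|t-a|\leq\Lambda r$, and a second use of \eqref{Mor} finishes the proof.

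The ingredients have the following origins. Ginibre, Soffer, and Velo \cite{GSV} combined the Morawetz inequality with radial decay to treat the case $s_c=1$. The identity behind \eqref{Mor} is Shen's flux formula for the inward energy \cite{Shen1,Shen2}. He applies it with growing weights to energy-subcritical equations, whereas we use a decaying weight. Dividing time according to the size of $u^\lin$, and splitting the Duhamel integral into the distant and the recent past, are devices from the work of Bourgain \cite{Bourgain} and Tao \cite{TaoNLS} on NLS. They were used by Bulut \cite{BulutNLS} to get quantitative bounds for a radial supercritical NLS, and by Dodson \cite{Dodson} for the energy-critical wave equation. Propagating concentration backward and then summing over scales is a strategy from Tao's work on the Navier--Stokes equations \cite{TaoNS}. Weighted pointwise estimates for nonlinear waves go back to John \cite{John}, and the radial kernel in Section~\ref{S:Duhamel} is classical; see, for example, \cite{CCS}.

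\section{Background on radial waves}\label{S:background}

All constants, including those implicit in $\lesssim$, depend only on $d$ and $p$. By time translation and monotone convergence, it is enough to bound $\|u\|_{S([0,T])}$ for an arbitrary $[0,T]\subset I$. We fix such an interval from now on. The symbol $\iint_J$ denotes integration over $J\times(0,\infty)$, and $\iint$ means $\iint_{[0,T]}$.

Set $\alpha:=\frac2p$ and $v^\lin:=r^\alpha u^\lin$. The free flow conserves the $\dot H^{s_c}_x\times\dot H^{s_c-1}_x$ norm, so $u^\lin$ is also bounded by $M$ in this space.

\subsection{Hardy's inequality}
For $0\leq s<\frac d2$ we have $\||x|^{-s}f\|_{L^2}\lesssim_s\|f\|_{\dot H^s}$; see \cite{Herbst}. Applying this to $u$ with $s=s_c$ and to $(u_t,\nabla u)$ with $s=s_c-1$ gives
\begin{equation}\label{Hardy}
\int_0^\infty\bigl(v^2+r^2v_r^2+r^2v_t^2\bigr)\frac{dr}r\lesssim M^2\qtq{for all}t\in[0,T].
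\end{equation}
The same inequality, applied to $u(t)-u(t')$, shows that $t\mapsto v(t,e^y)$ is continuous with values in $H^1_y(\R)\subset C_0(\R)$. Therefore
\begin{equation}\label{sup}
|v|\lesssim M,\qquad v\in C\bigl([0,T]\times[0,\infty)\bigr),\qquad v(t,0)=0.
\end{equation}
Both \eqref{Hardy} and \eqref{sup} hold for $v^\lin$ too.

\begin{lemma}[Large values persist]\label{L:box}
Let $J\subseteq[0,T]$ be an interval and let $0<\delta\leq1$. Suppose that $|v(t,r)|\geq\delta$, where $t\in J$ and $0<r\leq2|J|$. Then $|v|\geq\delta/2$ on a rectangle
$$
Q\subseteq\bigl\{(s,\rho):s\in J,\ |s-t|\leq\tfrac r2,\ r\leq\rho\leq\tfrac{3r}2\bigr\}\qtq{with}\nu(Q)\gtrsim(\delta/M)^4.
$$
The same is true of $v^\lin$.
\end{lemma}

\begin{proof}
For $0<\theta\leq\frac12$, let $Q:=\{s\in J:|s-t|\leq\theta r\}\times[r,r+\theta r]$. As $\theta r\leq|J|$, we have $\nu(Q)\gtrsim\theta^2$. By \eqref{Hardy} and Cauchy--Schwarz, the oscillation of $v(s,\cdot)$ on $[r,r+\theta r]$ is $O(M\theta^{1/2})$. For the same reason, its mean over this interval has $s$-derivative $O(M\theta^{1/2}/(\theta r))$. Thus $v$ oscillates by $O(M\theta^{1/2})$ on $Q$, and we may take $\theta$ to be a small multiple of $(\delta/M)^2$.
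\end{proof}

\subsection{Strichartz estimate}
Let $q_0:=\frac{2(d+1)}{d-1}$, with dual exponent $q_0'=\frac{2(d+1)}{d+3}$. If $z_{tt}-\Delta z=f$ on $J\times\R^d$ and $t_0\in J$, then
\begin{equation}\label{Strichartz}
\|z\|_{L^{q_0}_{t,x}(J\times\R^d)}\lesssim\|(z(t_0),z_t(t_0))\|_{\dot H^{1/2}_x\times\dot H^{-1/2}_x}+\|f\|_{L^{q_0'}_{t,x}(J\times\R^d)};
\end{equation}
see \cite{Strichartz} or \cite{KT}. We use this to control $v$ in $L^{q_1}(d\nu)$, where $q_1:=\frac{dp}2$. Note that $2<q_0<q_1<q$.

\begin{lemma}[A lower exponent]\label{L:Strichartz}
There is a constant $\eta>0$ such that for each compact interval $J\subseteq[0,T]$,
$$
\iint_J|v|^q\,d\nu\leq\eta\qtq{implies}\iint_J|v|^{q_1}\,d\nu\lesssim M^{q_1}.
$$
Moreover, $\iint|v^\lin|^{q_1}\,d\nu\lesssim M^{q_1}$.
\end{lemma}

\begin{proof}
Put $\sigma:=s_c-\frac12\in(0,1)$ and $D_hf(x):=f(x+h)-f(x)$. Fix $t_0\in J$ and let
$$
\omega(h):=\|(D_hu(t_0),D_hu_t(t_0))\|_{\dot H^{1/2}_x\times\dot H^{-1/2}_x}.
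$$
By Plancherel, $\omega(h)\lesssim M|h|^\sigma$ and $\int\omega(h)^2|h|^{-d-2\sigma}\,dh\lesssim M^2$.

The norm of $D_hu$ in $L^{q_0}_{t,x}(J\times\R^d)$ is finite. Indeed, $0<s_c-\frac d{d+1}<1$, so $D_hu(t)$ is bounded in $\dot H^{d/(d+1)}_x\subset L^{q_0}_x$. Now \eqref{Strichartz}, the bound $|F(a)-F(b)|\lesssim(|a|^p+|b|^p)|a-b|$, and H\"older's inequality give
$$
\|D_hu\|_{L^{q_0}_{t,x}(J\times\R^d)}\lesssim\omega(h)+\|u\|_{S(J)}^p\|D_hu\|_{L^{q_0}_{t,x}(J\times\R^d)}.
$$
For small $\eta$ we absorb the last term. As $q_0>2$, it follows that
\begin{equation}\label{differences}
\int_{\R^d}\|D_hu\|_{L^{q_0}_{t,x}(J\times\R^d)}^{q_0}\frac{dh}{|h|^{d+\sigma q_0}}\lesssim M^{q_0}.
\end{equation}

It remains to prove a Hardy-type inequality for $f=u(t)$. Let $\|\cdot\|$ denote the norm of $L^{q_1}(dx/|x|)$, so that $\|f\|^{q_1}$ is a constant multiple of $\int|v(t,r)|^{q_1}r^{-2}\,dr$. For $2\leq\lambda\leq3$, write
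$$
f(x)=\sum_{j\geq0}\bigl[f(\lambda^jx)-f(\lambda^{j+1}x)\bigr].
$$
Dilation by $\lambda$ multiplies $\|\cdot\|$ by $\lambda^{-(d-1)/q_1}$, so $\|f\|\lesssim\|f-f(\lambda\,\cdot)\|$. We raise this to the power $q_1$ and average over $\lambda$. Since $f$ is radial and $|f(x)|\lesssim M|x|^{-\alpha}$, we obtain
\begin{align*}
\|f\|^{q_1}&\lesssim\int_{\R^d}\int_{2|x|\leq|y|\leq3|x|}\frac{|f(x)-f(y)|^{q_1}}{|x|^{d+1}}\,dy\,dx\\
&\lesssim M^{q_1-q_0}\int_{\R^d}\int_{\R^d}\frac{|f(x)-f(y)|^{q_0}}{|x-y|^{d+\sigma q_0}}\,dy\,dx.
\end{align*}
In the last step we used that $|x-y|\leq4|x|$ on the region of integration and that $1+\alpha(q_1-q_0)=\sigma q_0$. Integrating in time and applying \eqref{differences} proves the first claim. For $u^\lin$ there is no term to absorb, and the same argument works with $J=[0,T]$.
\end{proof}

\subsection{Morawetz inequality}
The weight in the next proof is chosen so that the boundary term is controlled by \eqref{Hardy}.

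\begin{lemma}[Weighted Morawetz]\label{L:Morawetz}
Inequality \eqref{Mor} holds for every $t_0\in[0,T]$.
\end{lemma}

\begin{proof}
By time reversal we need only consider $t\geq t_0$, and by translation we may take $t_0=0$. On $r>0$, the function $w:=r^{(d-1)/2}u$ solves $w_{tt}-w_{rr}+V_w(r,w)=0$, where
$$
V(r,w):=\frac{(d-1)(d-3)}8\,\frac{w^2}{r^2}+\frac{|w|^{p+2}}{(p+2)\,r^{(d-1)p/2}}\geq0.
$$
As $(d-1)p/2>2$, the partial derivative in the first variable satisfies $V_r\leq-2V/r$.

Let $\phi:=w_t+w_r$. Then $(\partial_t-\partial_r)\phi=-V_w$, and so
\begin{equation}\label{flux}
(\partial_t-\partial_r)\tfrac12\phi^2+(\partial_t+\partial_r)\bigl[V(r,w)\bigr]=V_r(r,w)\leq-\tfrac2rV(r,w).
\end{equation}
Mollification justifies this in the sense of distributions on $r>0$, because there $w$ is continuous and $w_t,w_r\in C_tL^2_{\mathrm{loc}}$.

Put $\beta:=2(s_c-1)\in(0,1)$, so that $w=r^{(1+\beta)/2}v$. By \eqref{Hardy} and \eqref{sup}, at every time
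\begin{equation}\label{weighted energy}
\int_0^\infty r^{-\beta}(\phi^2+V)\,dr\lesssim\int_0^\infty\bigl(v^2+r^2v_r^2+r^2v_t^2+|v|^{p+2}\bigr)\frac{dr}r\lesssim M^{p+2}.
\end{equation}
For $\eps>0$, consider the weight $m(t,r):=\frac r{r+\eps}(t+r)^{-\beta}$. It obeys
$$
0\leq m\leq r^{-\beta},\qquad m_t-m_r\leq0,\qquad m_t+m_r\leq m/r.
$$
Multiplying \eqref{flux} by $m$ and integrating by parts yields
$$
\Bigl[\int_0^\infty m\bigl(\tfrac12\phi^2+V\bigr)\,dr\Bigr]_{t=0}^{t=T}\leq-\iint\frac mrV\,dr\,dt.
$$
To see that there are no boundary terms at $r=0$ or $r=\infty$, insert a cutoff $\psi(r)\in C_c^\infty(0,\infty)$ with $0\leq\psi\leq1$, $|\psi'|\lesssim1/r$, and $\psi=1$ on $[R^{-1},R]$. Since $m/r\leq\eps^{-1}r^{-\beta}$, the terms containing $\psi'$ tend to zero as $R\to\infty$, by \eqref{weighted energy} and dominated convergence.

Thus $\iint mV/r\,dr\,dt\lesssim M^{p+2}$. Letting $\eps\to0$ and using $V\gtrsim r^{\beta-1}|v|^{p+2}$, we find
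$$
\iint\Bigl(\frac r{r+t}\Bigr)^\beta|v|^{p+2}\,d\nu\lesssim M^{p+2}.
$$
This implies \eqref{Mor}, because $\beta<1$.
\end{proof}

\section{The Duhamel term}\label{S:Duhamel}

In this section we show that $v(t,r)$ feels little of the nonlinearity from times much earlier than $t-r$. The rate of decay is
$$
\gamma:=\tfrac32-s_c=\alpha-\tfrac{d-3}2\in(0,\tfrac12).
$$

\begin{lemma}[Pointwise Duhamel estimate]\label{L:Duhamel}
There is a constant $C_0\geq1$ such that for all $0\leq t_1\leq t\leq T$ and $r>0$,
\begin{equation}\label{pointwise}
|v(t,r)-v^\lin(t,r)|\leq C_0M^{p+1}\Bigl(\frac r{r+t-t_1}\Bigr)^\gamma+C_0\sup_\Gamma|v|^{p+1},
\end{equation}
where $\Gamma:=\{(s,\rho):t_1\leq s\leq t,\ 0\leq\rho\leq r+t-s\}$.
\end{lemma}

\begin{proof}
We first recall the radial kernel. For radial $g\in C_c^\infty(\R^d)$ and $\tau>0$,
\begin{equation}\label{kernel}
\frac{\sin(\tau|\nabla|)}{|\nabla|}g\,(r)=\int_0^\infty K(\mu)\Bigl(\frac\rho r\Bigr)^{\frac{d-1}2}g(\rho)\,d\rho,\qquad\mu:=\frac{r^2+\rho^2-\tau^2}{2r\rho}.
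\end{equation}
Here $K(\mu)=0$ for $\mu>1$, and, with $P_\ell$ the Legendre polynomial,
\begin{align*}
K(\mu)&=\tfrac12P_\ell(\mu)\mathbf 1_{[-1,1]}(\mu),&&\ell=\tfrac{d-3}2,\quad\text{if $d$ is odd},\\
K(\mu)&=\frac1{\pi\sqrt2}\int_{\{0<\theta<\pi:\,\cos\theta>\mu\}}\frac{\cos(\ell\theta)\,d\theta}{\sqrt{\cos\theta-\mu}},&&\ell=\tfrac{d-2}2,\quad\text{if $d$ is even}.
\end{align*}

To verify \eqref{kernel}, call its left side $z(\tau,r)$ and let $n:=d-2\ell\in\{2,3\}$. For $y\in\R^n$, let $\theta$ be the angle between $y$ and $e_1$. Define $H(y):=|y|^\ell P_\ell(\cos\theta)$ if $n=3$, and $H(y):=|y|^\ell\cos(\ell\theta)$ if $n=2$. This is a homogeneous harmonic polynomial of degree $\ell$, so
$$
\Delta_y\bigl[H(y)z(\tau,|y|)\bigr]=H(y)\bigl(z_{rr}+\tfrac{d-1}rz_r\bigr).
$$
Thus $Hz$ is the free wave on $\R^n$ with data $(0,Hg)$. Its value at $re_1$ is $r^\ell z(\tau,r)$. By the Kirchhoff and Poisson formulas, this value is also
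$$
\frac1{4\pi\tau}\int_{|y-re_1|=\tau}Hg\,dS\qtq{or}\frac1{2\pi}\int_{|y-re_1|<\tau}\frac{Hg\,dy}{\sqrt{\tau^2-|y-re_1|^2}},
$$
respectively. With $\rho=|y|$, we have $\tau^2-|y-re_1|^2=2r\rho(\cos\theta-\mu)$. In the first integral, therefore, $\cos\theta=\mu$ and $dS=2\pi\tau\rho\,d\rho/r$. In the second, $dy=\rho\,d\rho\,d\theta$. Either way we arrive at \eqref{kernel}.

Next we claim that
\begin{equation}\label{K integrable}
\int_{-\infty}^1\frac{|K(\mu)|\,d\mu}{\min\{1,1-\mu\}^{1/2}}<\infty.
\end{equation}
This is clear for odd $d$. For even $d$, the kernel is bounded on $[0,1]$, since $\cos\theta-\cos\theta_0\gtrsim\theta_0^2-\theta^2$ for $0\leq\theta\leq\theta_0\leq\frac\pi2$. It is integrable on $[-2,0]$ by Fubini. Finally, it is $O(|\mu|^{-3/2})$ for $\mu\leq-2$, because $\ell\geq1$ and hence $\int_0^\pi\cos(\ell\theta)\,d\theta=0$.

Now fix $r,\rho>0$. Then $|d\tau|=r\rho\,|d\mu|/\tau$, and for $\mu\leq1$,
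$$
\tau^2=(r-\rho)^2+2r\rho(1-\mu)\geq\tfrac12(r+\rho)^2\min\{1,1-\mu\}.
$$
By \eqref{K integrable}, it follows that $\int_{\tau_0}^\infty|K(\mu)|\,d\tau\lesssim r\rho/(\tau_0+r+\rho)$ for every $\tau_0\geq0$. Consequently,
\begin{equation}\label{tail}
r^\alpha\int_{\tau_0}^\infty\!\int_0^\infty|K(\mu)|\Bigl(\frac\rho r\Bigr)^{\frac{d-1}2}\frac{d\rho\,d\tau}{\rho^{\alpha+2}}
\lesssim r^\gamma\int_0^\infty\frac{\rho^{-\gamma}\,d\rho}{\tau_0+r+\rho}\lesssim\Bigl(\frac r{r+\tau_0}\Bigr)^\gamma.
\end{equation}

The nonlinearity satisfies $|F(u)|=\rho^{-\alpha-2}|v|^{p+1}\lesssim M^{p+1}\rho^{-\alpha-2}$, and this majorant is locally integrable on $\R^d$. Approximate $F(u)$ pointwise by smooth, compactly supported radial functions obeying the same bound. The Duhamel integrals converge as distributions, since the propagator is convolution with a compactly supported distribution. By \eqref{tail} and dominated convergence, we may therefore insert \eqref{kernel} into \eqref{duhamel}, with $\tau=t-s$, for almost every $r$.

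For the times $s\leq t_1$, we use $|v|\lesssim M$ and \eqref{tail} with $\tau_0=t-t_1$. For $t_1\leq s\leq t$, the kernel vanishes unless $(s,\rho)\in\Gamma$, and we use \eqref{tail} with $\tau_0=0$. This proves \eqref{pointwise} for almost every $r$. Both sides are continuous in $r$ by \eqref{sup}, so it holds for every $r$.
\end{proof}

\section{The concentration points}\label{S:concentration}

In this section we determine where $v$ can be large. Set
\begin{equation}\label{delta}
\delta:=cM^{-d},
\end{equation}
where $0<c\leq1$ is a small constant. For now we require only that $C_0(3\delta)^{p+1}\leq\delta$. We call an interval $J=[a,b]\subseteq[0,T]$ \emph{quiet} if
$$
|v^\lin(t,r)|\leq\delta\qtq{for all}t\in J\qtq{and}r\leq2|J|.
$$

\begin{proposition}[Location of concentration]\label{P:concentration}
There is a number $\Lambda\leq\exp(CM^C)$ with the following property. If $J=[a,b]$ is quiet, $t_0\in J$, and $|v(t_0,r_0)|\geq3\delta$, then
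$$
r_0+t_0-a\leq\Lambda r_0.
$$
\end{proposition}

\begin{proof}
Taking $\Lambda\geq2$, we may assume $r_0\leq t_0-a$. Let $L:=(C_0M^{p+1}/\delta)^{1/\gamma}\geq1$.

Fix $t_1\in[a,t_0]$. By \eqref{sup}, the set
$$
\bigl\{(t,r):t_1\leq t\leq t_0,\ 0\leq r\leq r_0+t_0-t,\ |v(t,r)|\geq3\delta\bigr\}
$$
is compact, and it contains $(t_0,r_0)$. Choose a point $(t,r)$ in it with $t$ minimal. Then $0<r\leq2|J|$. We claim that
\begin{equation}\label{near}
r+t-t_1\leq Lr.
\end{equation}
If $t=t_1$, there is nothing to prove. If $t>t_1$, then minimality and continuity give $|v|\leq3\delta$ on the set $\Gamma$ of Lemma~\ref{L:Duhamel}. As $J$ is quiet, that lemma yields
$$
3\delta\leq|v(t,r)|\leq\delta+C_0M^{p+1}\Bigl(\frac r{r+t-t_1}\Bigr)^\gamma+\delta,
$$
which implies \eqref{near}.

Let $Q$ be the rectangle that Lemma~\ref{L:box} attaches to $(t,r)$. For $(s,\rho)\in Q$, we have $|s-t_1|\leq L\rho$ by \eqref{near}, and also
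$$
\rho+|s-t_0|\leq2r+t_0-t\leq3(r_0+t_0-t_1).
$$
Therefore
$$
\frac{\delta^{p+2}(\delta/M)^4}{r_0+t_0-t_1}\lesssim\iint\mathbf 1_{\{|s-t_1|\leq L\rho\}}\frac{|v(s,\rho)|^{p+2}}{\rho+|s-t_0|}\,d\nu(s,\rho).
$$
This holds for every $t_1\in[a,t_0]$. Integrating in $t_1$ and applying Lemma~\ref{L:Morawetz}, we get
$$
\delta^{p+2}(\delta/M)^4\log\frac{r_0+t_0-a}{r_0}\lesssim L\iint\frac{\rho\,|v(s,\rho)|^{p+2}}{\rho+|s-t_0|}\,d\nu(s,\rho)\lesssim LM^{p+2}.
$$
By \eqref{delta}, the logarithm is at most $CM^C$.
\end{proof}

\section{The spacetime bound}\label{S:bound}

In this section we complete the argument by estimating the regions $|v|<3\delta$ and $|v|\geq3\delta$ in turn.

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Definition~\ref{D:solution}, $\iint|v|^q\,d\nu$ is finite. Divide $[0,T]$ into intervals that each contribute exactly $\eta$ to this integral, except for one that may contribute less. On any of these intervals $J$, Lemma~\ref{L:Strichartz} and $q-q_1=\frac p2$ give
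$$
\iint_J\mathbf 1_{\{|v|<3\delta\}}|v|^q\,d\nu\lesssim\delta^{p/2}M^{dp/2}=c^{p/2}.
$$
We now fix the constant $c$ in \eqref{delta} so small that the left side is at most $\eta/2$. Summing over the intervals, we obtain
\begin{equation}\label{reduction}
\iint|v|^q\,d\nu\leq\eta+2\iint\mathbf 1_{\{|v|\geq3\delta\}}|v|^q\,d\nu.
\end{equation}

To bound the last integral, we divide $[0,T]$ in a different way. By Lemma~\ref{L:box}, an interval $J$ that is not quiet satisfies
$$
\iint_J|v^\lin|^{q_1}\,d\nu\gtrsim\delta^{q_1}(\delta/M)^4.
$$
By Lemma~\ref{L:Strichartz}, the integral over all of $[0,T]$ is $O(M^{q_1})$. Hence $[0,T]$ is a union of $O((M/\delta)^{q_1+4})$ quiet intervals.

Let $J=[a,b]$ be one of them. Proposition~\ref{P:concentration} shows that $1\leq\Lambda r/(r+t-a)$ wherever $t\in J$ and $|v(t,r)|\geq3\delta$. Since $q>p+2$ and $|v|\lesssim M$, Lemma~\ref{L:Morawetz} gives
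$$
\iint_J\mathbf 1_{\{|v|\geq3\delta\}}|v|^q\,d\nu\lesssim\Lambda M^{q-p-2}\iint\frac r{r+|t-a|}|v|^{p+2}\,d\nu\lesssim\Lambda M^q.
$$
Adding these estimates and returning to \eqref{reduction}, we conclude that
$$
\|u\|_{S([0,T])}^q\lesssim(M/\delta)^{q_1+4}\Lambda M^q\leq\exp(CM^C).
$$
The bound does not depend on the interval $[0,T]$, so the theorem follows.
\end{proof}

\end{document}
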